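\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constrInternal}[thm]{Construction}
\newenvironment{construction}[1]
  {\pushQED{\qed}\begin{constrInternal}[for Problem~\ref{#1}]}
  {\popQED\end{constrInternal}}
\numberwithin{equation}{section}

\newcommand{\eqdef}{:\equiv}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\GQuot}{\mathsf{GQuot}}
\newcommand{\gcl}{\mathsf{gcl}}
\newcommand{\gcleq}{\mathsf{gcleq}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\const}{\mathsf{const}}
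\newcommand{\fmap}{\mathsf{fmap}}
\newcommand{\constr}{\mathsf{constr}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\pto}{\rightsquigarrow}
\newcommand{\hf}{\hat{f}}

\title{A Direct Construction of Higher Inductive Types from Groupoid Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher inductive types, homotopy type theory, groupoid quotient}

\begin{document}

\begin{abstract}
Veltri and Van der Weide showed that every finitary 1-truncated higher
inductive type can be constructed from the groupoid quotient. Their proof
lifts a biadjunction to bicategories of algebras, constructs a biinitial
algebra in groupoids, and derives induction from biinitiality. In this paper,
we give a short and direct proof of their theorem, with the same signatures,
the same induction principle, and the same assumptions. We start from the
usual groupoid of terms, and we equip its quotient with the constructors by
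means of a single descent lemma. After that, we define the eliminator by
structural recursion on terms. The proof uses neither bicategories nor initial
algebra semantics.
\end{abstract}

\maketitle

\section{Introduction}

In Martin-L\"of type theory, two elements of a type may be equal in several
ways, and homotopy type theory reads these equalities as paths in a space
\cite{hottbook}. A \emph{higher inductive type} (HIT) is a type whose
constructors generate paths and homotopies as well as points. For instance,
unordered binary trees are described as follows.
\[
\begin{array}{l}
\mathsf{Inductive}\ U := \\
\mid \mathsf{leaf} : U \\
\mid \mathsf{node} : U \times U \to U \\
\mid \mathsf{swap} : \prod (x, y : U),\
     \mathsf{node}(x,y) = \mathsf{node}(y,x) \\
\mid \mathsf{invol} : \prod (x, y : U),\
     \mathsf{swap}(x,y) \cdot \mathsf{swap}(y,x) = \refl
\end{array}
\]
This HIT is \emph{finitary}, because each constructor has finitely many
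recursive arguments. It becomes \emph{1-truncated} if we add a constructor
that identifies all parallel 2-paths. Veltri and Van der Weide
\cite{VW21,Wei20} defined a type of signatures for finitary 1-truncated HITs,
and they reduced all of these HITs to a few basic ones.

\begin{thm}[Veltri and Van der Weide]\label{thm:main}
In type theory with univalence, propositional truncations, set quotients, and
groupoid quotients, each signature has a 1-truncated higher inductive type.
That is, it has an algebra over which every displayed algebra has a section.
\end{thm}

Their proof, which is the only one we know of, has four steps. First,
bicategories of algebras in 1-types and in groupoids are built in three
layers. Second, the groupoid quotient is lifted through these layers with a
theory of displayed biadjunctions. Third, a groupoid of terms is shown to be
biinitial. Fourth, biinitiality is shown to imply induction. Most of the
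verifications are carried out in Coq rather than on paper.

The goal of this paper is a simpler proof. We keep the groupoid of terms, and
we need none of the four steps. The induction principle only asks for the
\emph{existence} of a section, so we construct one by recursion on terms, and
we never prove that anything is unique up to a unique 2-cell. What keeps this
short is the following observation: the total types of a displayed algebra
interpret a signature by the very same clauses as an algebra does. One
calculation therefore shows both that the quotient satisfies the homotopy
constructors and that the recursion passes to the quotient.

Apart from routine checks, the proof consists of
\begin{itemize}
\item a descent lemma, which yields the point constructor, the path
constructors, and the computation rule for points (Lemma~\ref{lem:descent});
\item an induction on homotopy endpoints, which deals with the homotopy
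constructors (Lemma~\ref{lem:homot});
\item an induction on path endpoints, which yields the computation rule for
paths (Lemma~\ref{lem:triangle}).
\end{itemize}

\subsection*{Related work}
The closest work is \cite{VW21}. We take the statement and the definitions
from there, but we use none of its results. The groupoid of terms is due to
Dybjer and Moeneclaey \cite{DM18}, who used it to interpret HITs in the
groupoid model. It was internalized in \cite{VW21}, and ours is a slightly
trimmed version of that one. Van der Weide and Geuvers treated set-truncated
HITs \cite{WG19}, and the rules of the groupoid quotient are Sojakova's
\cite{Soj16}.

The two lemmas in Section~\ref{sec:prelims} are known, and we prove them to be
self-contained. The first is a standard encode-decode argument; see
\cite{LF14} and \cite[Theorem 9.9.5]{hottbook}. The second adapts the
universal property of weak equivalences, together with its proof, from Ahrens,
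Kapulkin, and Shulman \cite[Section 8]{AKS15}. That property has been used
before to transfer structure to a Rezk completion, for instance monoidal
structure \cite{WMA22}; see also \cite{WW26}. A different line of work studies
HITs in models instead of constructing them inside type theory
\cite{CHM18,LS20,Uem24}.

\subsection*{Formalization}
Unlike \cite{VW21}, this paper has not been checked by a proof assistant. The
whole argument is given in the text.

\subsection*{Overview}
Section~\ref{sec:prelims} discusses the groupoid quotient and descent. We
recall signatures and their algebras in Section~\ref{sec:signs}, where we also
define terms. In Section~\ref{sec:induction}, we study maps and state the
induction principle. The algebra is constructed in Section~\ref{sec:lifting},
and its induction principle is proved in Section~\ref{sec:existence}. We
conclude in Section~\ref{sec:conclusion}.

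\subsection*{Notation}
As in \cite{VW21}, the ambient theory has ordinary inductive families, which
are already needed to define signatures, and $\Sigma$-types have a judgmental
$\eta$-rule. We use no choice and no resizing. We write $\alpha \cdot \alpha'$
for concatenation in diagrammatic order, $g(\alpha)$ for the action of a
function on a path, and $(\alpha, \alpha')$ for a path between pairs. A
function is \emph{surjective} if its fibers are merely inhabited. To prove a
proposition about an element of its codomain, we may thus assume that this
element is a value of the function.

\section{Preliminaries}\label{sec:prelims}

\subsection{Groupoid Quotient}
A groupoid $G$ has an arbitrary type of objects and sets of morphisms
$G(x,y)$. It is not required to be univalent. Its \textbf{groupoid quotient}
is a 1-type $\GQuot(G)$ with a point $\gcl(x)$ for each object and a path
$\gcleq(\gamma) : \gcl(x) = \gcl(y)$ for each $\gamma : G(x,y)$, where
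$\gcleq$ preserves identities and composition.

For the elimination rule, let $Y$ be a family of 1-types over $\GQuot(G)$.
Suppose that we have elements $\sigma(x) : Y(\gcl(x))$ and dependent paths
$\sigma(\gamma)$ from $\sigma(x)$ to $\sigma(y)$ over $\gcleq(\gamma)$, which
preserve identities and composition. Then we get $f : \prod_z Y(z)$ with
$f(\gcl(x)) \equiv \sigma(x)$ and
$\mathsf{apd}\,f\,(\gcleq(\gamma)) = \sigma(\gamma)$.

\begin{lem}\label{lem:effective}
The function $\gcl$ is surjective, and
$\gcleq : G(x,y) \to (\gcl(x) = \gcl(y))$ is an equivalence.
\end{lem}

\begin{proof}
Surjectivity follows by eliminating into propositions. Now fix $x$. By
univalence, the sets form a 1-type, so the functor $G(x,-)$ gives a family of
sets $\mathsf{Code}$ over $\GQuot(G)$. We have
$\mathsf{Code}(\gcl(y)) \equiv G(x,y)$, and transport along $\gcleq(\gamma)$
is composition with $\gamma$. Define
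$\mathsf{enc} : (\gcl(x) = z) \to \mathsf{Code}(z)$ by transporting the
identity of $x$. Define $\mathsf{dec} : \mathsf{Code}(z) \to (\gcl(x) = z)$ by
elimination into sets, taking $\gcleq$ at $z \equiv \gcl(y)$. The required
dependent paths exist because $\gcleq$ preserves composition. Then
$\mathsf{enc}(\gcleq(\gamma)) = \gamma$, and
$\mathsf{dec}(\mathsf{enc}(\alpha)) = \alpha$ by path induction.
\end{proof}

The set quotient by an equivalence relation is the case in which all $G(x,y)$
are propositions. In particular, two elements have the same class if and only
if they are related.

\subsection{Paths in Total Types}\label{sec:total}
Let $Y$ be a family of 1-types over a 1-type $X$. A path in $\sum_x Y(x)$
\textbf{lies over} $\alpha$ if its first projection equals $\alpha$. This is a
proposition. A path is \textbf{vertical} if it lies over $\refl$.

Dependent paths over $\alpha$ correspond to paths in $\sum_x Y(x)$ that lie
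over $\alpha$ \cite[Theorem 2.7.2]{hottbook}. By path induction, this
correspondence commutes with $\refl$, inverses, concatenation, pairing, and
the action of fiberwise functions. It sends $\mathsf{apd}\,f\,\alpha$ to
$\hf(\alpha)$, where $\hf(x) \eqdef (x, f(x))$. Since parallel 2-paths in $X$
are equal, a dependent 2-path (a \emph{globe} or a \emph{square} in
\cite{VW21}) amounts to an equation between the corresponding paths in the
total type. We always treat dependent paths in this way.

\subsection{Covers}
A \textbf{raw groupoid} $V$ has a type of objects, types of arrows $V(x,y)$,
and operations $1_x$, $\gamma^{-1}$, and $\gamma \cdot \gamma'$, which need
not satisfy any laws. A \textbf{graph map} acts on objects and arrows, and a
\textbf{functor} is a graph map that preserves the three operations. We view
1-types as raw groupoids whose arrows are paths, so that functions are
functors.

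Given graph maps $F, F'$ from $V$ to a 1-type, a \textbf{transformation}
$\eta : F \Rightarrow F'$ consists of paths $\eta(x) : F(x) = F'(x)$ such that
$F(\gamma) \cdot \eta(y) = \eta(x) \cdot F'(\gamma)$ for all
$\gamma : V(x,y)$. Transformations can be concatenated, inverted, paired,
precomposed with graph maps, and postcomposed with functions. Every homotopy
between functions is a transformation.

\begin{defi}
A \textbf{cover} of a 1-type $X$ is a functor $q : V \to X$ that is surjective
on objects and for which each $V(x,y) \to (q(x) = q(y))$ is surjective.
\end{defi}

\begin{lem}[Descent]\label{lem:descent}
Let $q : V \to X$ be a cover and let $Z$ be a 1-type.
\begin{enumerate}
\item Let $F : V \to Z$ be a graph map that preserves composition, such that
$q(\gamma) = q(\gamma')$ implies $F(\gamma) = F(\gamma')$ for parallel arrows.
Then we can construct a function $g : X \to Z$ and a transformation
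$F \Rightarrow g \circ q$.
\item Given functions $g, g' : X \to Z$ and a transformation
$\eta : g \circ q \Rightarrow g' \circ q$, we can construct a homotopy
$\theta$ from $g$ to $g'$ with $\theta(q(x)) = \eta(x)$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts, we describe the value at $z : X$ by a type $D(z)$ and we show
that $D(z)$ is contractible. That is a proposition, so it suffices to consider
$z \equiv q(x_0)$.

(1) A function into a set factors through a surjection if it is constant on
the fibers. So we get $\tilde F : (q(x) = q(y)) \to (F(x) = F(y))$ with
$\tilde F(q(\gamma)) = F(\gamma)$. By surjectivity, $\tilde F$ preserves
concatenation, and hence also $\refl$. An element of $D(z)$ is a point $d : Z$
together with paths $\kappa(\alpha) : F(x) = d$, for all $x$ and
$\alpha : q(x) = z$, such that
\[
\kappa(\alpha' \cdot \alpha) = \tilde F(\alpha') \cdot \kappa(\alpha)
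\qquad \text{for all } x' \text{ and } \alpha' : q(x') = q(x).
\]
If $z \equiv q(x_0)$, then $\kappa$ is determined by
$\kappa(\refl) : F(x_0) = d$, and each path $\zeta : F(x_0) = d$ arises in
this way from $\kappa(\alpha) \eqdef \tilde F(\alpha) \cdot \zeta$. Hence
$D(z) \simeq \sum_d (F(x_0) = d)$ is contractible.

Let $(g(z), \kappa_z)$ be the center of $D(z)$ and put
$\eta(x) \eqdef \kappa_{q(x)}(\refl)$. Path induction gives
$\kappa_z(\alpha) = \eta(x) \cdot g(\alpha)$ for $\alpha : q(x) = z$. For
$\gamma : V(x,y)$, we conclude that
$F(\gamma) \cdot \eta(y) = \kappa_{q(y)}(q(\gamma))
= \eta(x) \cdot g(q(\gamma))$.

(2) Let $D(z)$ be the set of paths $\theta : g(z) = g'(z)$ such that
$g(\alpha) \cdot \theta = \eta(x) \cdot g'(\alpha)$ for all $x$ and
$\alpha : q(x) = z$. If $z \equiv q(x_0)$, then $\alpha \eqdef \refl$ forces
$\theta = \eta(x_0)$. Conversely, $\eta(x_0)$ satisfies the condition, since
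we may assume that $\alpha$ is of the form $q(\gamma)$. The centers of the
types $D(z)$ form the desired homotopy.
\end{proof}

\section{Signatures and their Algebras}\label{sec:signs}

We now recall the notions of \cite[Sections 3 and 4]{VW21} that occur in
Theorem~\ref{thm:main}. After that, we define the terms of a signature.

\subsection{Signatures}
\textbf{Polynomials} are generated by $\Id$, $P + Q$, $P \times Q$, and
constants $\C(K)$ for 1-types $K$. A polynomial sends a type $X$ to a type
$P(X)$ in the evident way.

Fix a polynomial $A$, the arity of the point constructor. The types $\E(P,Q)$
of \textbf{path endpoints} are generated by
\begin{itemize}
\item $\constr : \E(A, \Id)$;
\item composites $e ; e' : \E(P,R)$ of $e : \E(P,Q)$ and $e' : \E(Q,R)$;
\item pairs $(e,e') : \E(P, Q \times R)$ of $e : \E(P,Q)$ and $e' : \E(P,R)$;
\item the endpoints $\id : \E(P,P)$, $\inl : \E(P,P+Q)$, $\inr : \E(Q,P+Q)$,
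$\pr_n : \E(P_1 \times P_2, P_n)$, $\const_k : \E(P, \C(K))$ for $k : K$, and
$\fmap_g : \E(\C(K), \C(K'))$ for $g : K \to K'$, which we call
\textbf{rigid}.
\end{itemize}

Next fix a type $J$, endpoints $l_j, r_j : \E(S_j, \Id)$ for $j : J$, and
endpoints $a, b : \E(R,T)$. For $s, t : \E(R,Q)$, the types $s \sim t$ of
\textbf{homotopy endpoints} with argument $(a,b)$ are generated by
\begin{itemize}
\item $\mathsf{arg} : a \sim b$, and
$\mathsf{path}_j(e) : e ; l_j \sim e ; r_j$ for $e : \E(R,S_j)$;
\item inverses $h^{-1}$, concatenations $h \mathbin{@} h'$, and pairs
$(h,h')$;
\item $\mathsf{ap}_e(h) : s ; e \sim t ; e$ for $h : s \sim t$;
\item constructors of the following types, which we call \textbf{trivial}:
\begin{gather*}
e \sim e, \qquad e_1 ; (e_2 ; e_3) \sim (e_1 ; e_2) ; e_3, \qquad
\id ; e \sim e, \qquad e ; \id \sim e, \\
(e_1, e_2) ; \pr_n \sim e_n, \qquad
e ; (e_1, e_2) \sim (e ; e_1,\ e ; e_2), \qquad
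e ; \const_k \sim \const_k.
\end{gather*}
\end{itemize}

\begin{defi}
A \textbf{signature} consists of
\begin{itemize}
\item a polynomial $A$;
\item a type $J$, and for each $j : J$ a polynomial $S_j$ with endpoints
$l_j, r_j : \E(S_j, \Id)$;
\item a type $I$, and for each $i : I$ polynomials $R_i$ and $T_i$, endpoints
$a_i, b_i : \E(R_i, T_i)$ and $s_i, t_i : \E(R_i, \Id)$, and homotopy
endpoints $u_i, v_i : s_i \sim t_i$ with argument $(a_i, b_i)$.
\end{itemize}
\end{defi}

We fix a signature for the rest of the paper. We often omit the indices $i$
and $j$.

\subsection{Algebras and Displayed Algebras}
Let $X$ be a 1-type with a function $c : A(X) \to X$. Each $e : \E(P,Q)$ gives
a function $P(X) \to Q(X)$. The identity, the injections, and the projections
have their usual meaning, and
\begin{equation}\label{eq:endpoints}
\begin{gathered}
\constr(x) \equiv c(x), \qquad (e;e')(x) \equiv e'(e(x)), \qquad
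(e,e')(x) \equiv (e(x), e'(x)), \\
\const_k(x) \equiv k, \qquad \fmap_g(k) \equiv g(k).
\end{gathered}
\end{equation}
Suppose that we also have paths $p_j(x) : l_j(x) = r_j(x)$ for all
$x : S_j(X)$. Given $x : R(X)$ and $\omega : a(x) = b(x)$, each $h : s \sim t$
gives a path $h(x,\omega) : s(x) = t(x)$. Trivial constructors give $\refl$.
Inverses, concatenations, and pairs give inverses, concatenations, and pairs
of paths, and
\begin{equation}\label{eq:homots}
\mathsf{arg}(x,\omega) = \omega, \quad
\mathsf{path}_j(e)(x,\omega) = p_j(e(x)), \quad
\mathsf{ap}_e(h)(x,\omega) = e(h(x,\omega)).
\end{equation}

Now let $Y$ be a family of 1-types over $X$. The family $\bar P(Y)$ over
$P(X)$ is the unit type for constants and $Y$ for $\Id$. It is defined by
cases for sums and by taking the product for products. Each
$f : \prod_x Y(x)$ gives $\bar P(f) : \prod_x \bar P(Y)(x)$ componentwise.
Functions $\bar c : \bar A(Y)(x) \to Y(c(x))$ induce functions
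$\bar e : \bar P(Y)(x) \to \bar Q(Y)(e(x))$ by the dependent form of the
clauses above. In the same way, dependent paths $\bar p_j$ over $p_j$ induce
dependent paths $\bar h$ over $h$.

We gather this dependent data in total types. Write
\[
P[X] \eqdef P(X), \qquad P[Y] \eqdef \sum_{x : P(X)} \bar P(Y)(x).
\]
In $P[Y]$, we write $k$ for $(k, \mathsf{tt})$, $\inl(x, \bar x)$ for
$(\inl(x), \bar x)$, and similarly for $\inr$. The pairing of $(x, \bar x)$
and $(y, \bar y)$ is $((x,y), (\bar x, \bar y))$. We put
$c(x, \bar x) \eqdef (c(x), \bar c(\bar x))$ and
$e(x, \bar x) \eqdef (e(x), \bar e(\bar x))$, and we read $\bar p_j$ and
$\bar h$ as paths $p_j$ and $h$ in total types, as in
Section~\ref{sec:total}. \emph{With this notation, all the clauses for path
and homotopy endpoints in $X$ hold verbatim in the types $P[Y]$.} This allows
us to treat the two situations at once.

\begin{defi}\label{def:model}
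A \textbf{model} $M$ is either a 1-type $X$ with $c$, or a family $Y$ over
such an $X$ with $\bar c$. It \textbf{has paths} if we are given paths
$p_j(x) : l_j(x) = r_j(x)$ for all $j$ and $x : S_j[M]$. In the second case,
these must lie over given paths of $X$. A model with paths \textbf{satisfies
the equations} if $u_i(x,\omega) = v_i(x,\omega)$ for all $i$, $x : R_i[M]$,
and $\omega : a_i(x) = b_i(x)$.

An \textbf{algebra} is a model of the first kind that has paths and satisfies
the equations. A \textbf{displayed algebra} is such a model of the second kind
over an algebra.
\end{defi}

By Section~\ref{sec:total}, the equations of a displayed algebra are the
globes required in \cite{VW21}.

\subsection{Terms}
The type $W$ of \textbf{terms} is generated by one constructor
$c : A(W) \to W$. Endpoints act on it by \eqref{eq:endpoints}. The types
$x \pto y$ of \textbf{path terms}, for $x, y : W$, are generated by $1_x$,
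$\gamma^{-1}$, $\gamma \cdot \gamma'$, and
\[
c(\gamma) : c(x) \pto c(y) \ \text{ for } \gamma : x \pto_A y, \qquad
p_j(x) : l_j(x) \pto r_j(x) \ \text{ for } x : S_j(W).
\]
Here $\pto_P$ is defined on $P(W)$ componentwise. It is $\pto$ for $\Id$, the
path type for constants, and the product for products. For sums it is defined
by cases, and it is empty between different summands.

With the componentwise operations, $P(W)$ and $\pto_P$ form a raw groupoid
$P[\Tm]$. Reading \eqref{eq:endpoints} on arrows makes each $e : \E(P,Q)$ a
graph map $P[\Tm] \to Q[\Tm]$, where $\const_k(\gamma)$ is $\refl$ and
$\fmap_g$ acts by $g$ on paths. The clauses for homotopy endpoints, with $1$
in place of $\refl$, define an arrow $h(x,\omega) : s(x) \pto_Q t(x)$ for each
$\omega : a(x) \pto_T b(x)$.

\begin{defi}\label{def:approx}
Let $\approx$ be the least equivalence relation on parallel path terms that is
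compatible with inverses, composition, and $c$, and that contains
\begin{enumerate}
\item[(E1)] the associativity, unit, and inverse laws;
\item[(E2)] $c(\gamma \cdot \gamma') \approx c(\gamma) \cdot c(\gamma')$;
\item[(E3)] $l_j(\gamma) \cdot p_j(y) \approx p_j(x) \cdot r_j(\gamma)$ for
$\gamma : x \pto_{S_j} y$;
\item[(E4)] $u_i(x,\omega) \approx v_i(x,\omega)$ for $x : R_i(W)$ and
$\omega : a_i(x) \pto_{T_i} b_i(x)$.
\end{enumerate}
Compatibility with $c$ means that $\gamma \approx_A \gamma'$ implies
$c(\gamma) \approx c(\gamma')$. Here $\approx_P$ is defined componentwise,
with equality for constants.
\end{defi}

Formally, $\approx$ is the propositional truncation of the inductive family
generated by these rules. The truncation is closed under the rules, because
each rule has finitely many premises.

\begin{rem}
By induction on $A$, an element of $A(W)$, of $x \pto_A y$, or of
$\gamma \approx_A \gamma'$ amounts to non-recursive data and finitely many
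recursive arguments. So, like \cite{VW21}, we use one W-type and two ordinary
inductive families, all finitely branching. We need their computation rules
only up to a path. Hence they can also be coded with the natural numbers in
the usual way: define the derivations of a given finite tree shape by
recursion on that shape, and take the sum over all shapes.
\end{rem}

\section{Maps and Induction}\label{sec:induction}

Only three maps occur in our proof. The next definition serves to handle them
together.

\begin{defi}
Let $M$ be a model, and let $N$ be either a model or $\Tm$. A \textbf{map}
$\psi : N \to M$ consists of functors $\psi : P[N] \to P[M]$, one for each
$P$, and a transformation $c_\psi : \psi \circ c \Rightarrow c \circ \psi$.
The functors must act \textbf{componentwise}, which means that
\begin{gather*}
\psi(k) = k, \qquad \psi(x,y) = (\psi(x), \psi(y)), \\
\psi(\inl(x)) = \inl(\psi(x)), \qquad \psi(\inr(x)) = \inr(\psi(x)).
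\end{gather*}
These equations hold judgmentally on objects and propositionally on arrows.
\end{defi}

\begin{prob}\label{prob:endpoint}
Given a map $\psi$ and a path endpoint $e$, to construct a transformation
$e_\psi : \psi \circ e \Rightarrow e \circ \psi$.
\end{prob}

\begin{construction}{prob:endpoint}
A rigid endpoint commutes with $\psi$ on objects and on arrows, because $\psi$
acts componentwise. In that case, we take $e_\psi(x) \eqdef \refl$. For the
others, we take $\constr_\psi \eqdef c_\psi$ and
\[
(e;e')_\psi(x) \eqdef e'_\psi(e(x)) \cdot e'(e_\psi(x)), \qquad
(e,e')_\psi(x) \eqdef (e_\psi(x), e'_\psi(x)).
\]
These are transformations, since they are composites and pairs of
transformations.
\end{construction}

Note that the paths $e_\psi(x)$ depend only on the action of $\psi$ on objects
and on the paths $c_\psi(x)$. If $N$ and $M$ have paths, then we say that
$\psi$ \textbf{preserves paths} if, for all $j$ and $x : S_j[N]$,
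\begin{equation}\label{eq:preserve}
\psi(p(x)) \cdot r_\psi(x) = l_\psi(x) \cdot p(\psi(x)).
\end{equation}

\begin{defi}\label{def:section}
Let $Y$ be a displayed algebra over $X$. Each $f : \prod_x Y(x)$ gives
functions $\hf : P[X] \to P[Y]$, with $\hf(x) \eqdef (x, \bar P(f)(x))$, which
act componentwise. A \textbf{section} of $Y$ consists of such an $f$ and
vertical paths $c_{\hf}(x) : \hf(c(x)) = c(\hf(x))$ for which the map $\hf$
preserves paths. An algebra is a \textbf{1-truncated higher inductive type} if
every displayed algebra over it has a section.
\end{defi}

This is the definition of \cite{VW21}, written in total types. Indeed,
$c_{\hf}(x)$ is the computation rule $f(c(x)) = \bar c(\bar A(f)(x))$. The
path $e_{\hf}(x)$ is the vertical path given by the recursively defined
equality $\bar Q(f)(e(x)) = \bar e(\bar P(f)(x))$. Finally,
\eqref{eq:preserve} is the square from $\mathsf{apd}\,f\,(p(x))$ to
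$\bar p(\bar S(f)(x))$ whose sides are these equalities for $l$ and $r$.

The next lemma is all we need to know about homotopy endpoints.

\begin{lem}\label{lem:homot}
Let $M$ be a model with paths, and let $\psi : \Tm \to M$ be a map that
preserves paths. Given $x : R(W)$ and $\omega : a(x) \pto_T b(x)$, put
$\omega^\psi \eqdef a_\psi(x)^{-1} \cdot \psi(\omega) \cdot b_\psi(x)$. Then
for each $h : s \sim t$, we have
\[
\psi(h(x,\omega)) \cdot t_\psi(x) = s_\psi(x) \cdot h(\psi(x), \omega^\psi).
\]
In particular, $\psi(u(x,\omega)) = \psi(v(x,\omega))$ if and only if
$u(\psi(x), \omega^\psi) = v(\psi(x), \omega^\psi)$.
\end{lem}

\begin{proof}
We use induction on $h$. For $\mathsf{arg}$, the claim is the definition of
$\omega^\psi$. The cases of inverses, concatenations, and pairs follow from
the induction hypotheses, since $\psi$ is a functor and acts componentwise.

For $\mathsf{ap}_e(h)$ with $h : s \sim t$, write
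$\gamma \eqdef h(x,\omega)$. By the naturality of $e_\psi$ and the induction
hypothesis,
\begin{align*}
\psi(e(\gamma)) \cdot e_\psi(t(x)) \cdot e(t_\psi(x))
&= e_\psi(s(x)) \cdot e\bigl(\psi(\gamma) \cdot t_\psi(x)\bigr) \\
&= e_\psi(s(x)) \cdot e(s_\psi(x)) \cdot e(h(\psi(x), \omega^\psi)).
\end{align*}
For $\mathsf{path}_j(e)$, we use \eqref{eq:preserve} and the naturality of the
homotopy $p$ in $M$:
\begin{align*}
\psi(p(e(x))) \cdot r_\psi(e(x)) \cdot r(e_\psi(x))
&= l_\psi(e(x)) \cdot p(\psi(e(x))) \cdot r(e_\psi(x)) \\
&= l_\psi(e(x)) \cdot l(e_\psi(x)) \cdot p(e(\psi(x))).
\end{align*}

For a trivial constructor, the claim is $s_\psi(x) = t_\psi(x)$. For
reflexivity and the unit laws, both sides are $e_\psi(x)$, and for the
projection laws, both are $(e_n)_\psi(x)$. For associativity, both are
\[
(e_3)_\psi(e_2(e_1(x))) \cdot e_3\bigl((e_2)_\psi(e_1(x))\bigr)
\cdot e_3\bigl(e_2((e_1)_\psi(x))\bigr).
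\]
For $e;(e_1,e_2)$, both are the pair with components
$(e_n)_\psi(e(x)) \cdot e_n(e_\psi(x))$. For $e;\const_k$, both are $\refl$,
because a constant function sends every path to $\refl$.
\end{proof}

\section{Lifting the Constructors}\label{sec:lifting}

Let $G$ be the groupoid whose objects are terms and in which $G(x,y)$ is the
set quotient of $x \pto y$ by $\approx$. The operations pass to the quotient,
and the laws hold by (E1). Define
\[
H \eqdef \GQuot(G), \qquad q(x) \eqdef \gcl(x), \qquad
q(\gamma) \eqdef \gcleq([\gamma]).
\]
This gives a functor $q : \Id[\Tm] \to H$, which we extend componentwise to
functors $q : P[\Tm] \to P(H)$.

\begin{lem}\label{lem:cover}
Each $q : P[\Tm] \to P(H)$ is a cover. For parallel arrows, we have
$q(\gamma) = q(\gamma')$ if and only if $\gamma \approx_P \gamma'$.
\end{lem}

\begin{proof}
We use induction on $P$. For $\Id$, apply Lemma~\ref{lem:effective} to $G$ and
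to the set quotients. For a constant, $q$ is the identity. Paths in sums and
products are given componentwise \cite[Sections 2.6 and 2.12]{hottbook}, and
the sum and the product of two surjections are surjective.
\end{proof}

\begin{prob}\label{prob:algebra}
To construct an algebra structure on $H$ and a transformation $c_q$ for which
$q : \Tm \to H$ is a map that preserves paths.
\end{prob}

\begin{construction}{prob:algebra}\label{constr:algebra}
We start with the points. The graph map $q \circ c : A[\Tm] \to H$ preserves
composition by (E2). If $q(\gamma) = q(\gamma')$, then
$\gamma \approx_A \gamma'$, and thus $q(c(\gamma)) = q(c(\gamma'))$. So
Lemma~\ref{lem:descent}(1) gives a function $c : A(H) \to H$ and a
transformation $c_q : q \circ c \Rightarrow c \circ q$. This makes $q$ a map.

Next we look at the paths. By (E3), the paths $q(p_j(x))$ form a
transformation $q \circ l_j \Rightarrow q \circ r_j$. Hence
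$l_q(x)^{-1} \cdot q(p(x)) \cdot r_q(x)$ is a transformation
$l \circ q \Rightarrow r \circ q$. Lemma~\ref{lem:descent}(2) extends it to
paths $p(z) : l(z) = r(z)$ for all $z : S(H)$. The equation provided by that
lemma is \eqref{eq:preserve}.

Lastly, we show $u(z,\alpha) = v(z,\alpha)$ for $z : R(H)$ and
$\alpha : a(z) = b(z)$. This is a proposition. By Lemma~\ref{lem:cover}, we
may assume that $z \equiv q(x)$ and that we have an arrow $\omega$ with
$q(\omega) = a_q(x) \cdot \alpha \cdot b_q(x)^{-1}$. Then
$\omega^q = \alpha$, and the claim follows from (E4) and
Lemma~\ref{lem:homot}.
\end{construction}

\section{HIT Existence}\label{sec:existence}

It remains to prove the induction principle, so let $Y$ be a displayed algebra
over $H$. We first evaluate terms and path terms in $Y$.

\begin{prob}\label{prob:eval}
To construct a map $\varphi : \Tm \to Y$ that preserves paths, such that
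\begin{enumerate}
\item $\varphi(x)$ has first component $q(x)$, and $c_\varphi(x)$ and
$\varphi(\gamma)$ lie over $c_q(x)$ and $q(\gamma)$;
\item $\gamma \approx \gamma'$ implies $\varphi(\gamma) = \varphi(\gamma')$.
\end{enumerate}
\end{prob}

\begin{construction}{prob:eval}
We define $\sigma : \prod_{x : W} Y(q(x))$ by induction on $W$, writing
$\sigma_P(x) : \bar P(Y)(q(x))$ for its componentwise extension. We let
$\sigma(c(x))$ be the transport of $\bar c(\sigma_A(x))$ along $c_q(x)^{-1}$.
Put $\varphi(x) \eqdef (q(x), \sigma_P(x))$ for $x : P(W)$. The computation
rule for $\sigma$ gives a path $c_\varphi(x) : \varphi(c(x)) = c(\varphi(x))$
that lies over $c_q(x)$. This determines the paths $e_\varphi(x)$.

On arrows, we define $\varphi$ by recursion on path terms. It sends $1$,
inverses, and composites to $\refl$, inverses, and concatenations, it acts
componentwise on $\pto_P$, and
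\begin{equation}\label{eq:eval}
\begin{aligned}
\varphi(c(\gamma)) &= c_\varphi(x) \cdot c(\varphi(\gamma)) \cdot
   c_\varphi(y)^{-1} && \text{for } \gamma : x \pto_A y, \\
\varphi(p(x)) &= l_\varphi(x) \cdot p(\varphi(x)) \cdot r_\varphi(x)^{-1}
   && \text{for } x : S(W).
\end{aligned}
\end{equation}
By induction on $P$, each $\varphi : P[\Tm] \to P[Y]$ is a functor. The first
equation says that $c_\varphi$ is a transformation, so $\varphi$ is a map. The
second one says that $\varphi$ preserves paths.

For (1), note that pairing, the injections, the endpoints, and the paths $p$
of $Y$ all lie over those of $H$. So $e_\varphi(x)$ lies over $e_q(x)$, by
induction on $e$. By Construction~\ref{constr:algebra}, $q$ satisfies
\eqref{eq:eval} as well. So $\varphi(\gamma)$ lies over $q(\gamma)$, by
induction on $\gamma$.

For (2), we check that the relation $\varphi(\gamma) = \varphi(\gamma')$ is
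closed under the rules of Definition~\ref{def:approx}. It is an equivalence
relation, and it is compatible with inverses, composition, and $c$ by the
definition of $\varphi$. It contains (E1), because paths satisfy the groupoid
laws. It contains (E2), because the two inner occurrences of $c_\varphi$
cancel. It contains (E3), because \eqref{eq:eval} exhibits $\varphi(p(x))$ as
a composite of three transformations. It contains (E4) by
Lemma~\ref{lem:homot}, because $Y$ satisfies the equations.
\end{construction}

By (2), $\varphi$ is defined on the morphisms of $G$, and by (1), it assigns
to each morphism a dependent path over the corresponding path of $H$. These
preserve identities and composition. The elimination rule of the groupoid
quotient thus gives $f : \prod_{z : H} Y(z)$ such that, for terms $x$ and path
terms $\gamma$,
\begin{equation}\label{eq:comp}
\hf(q(x)) \equiv \varphi(x), \qquad \hf(q(\gamma)) = \varphi(\gamma).
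\end{equation}
For $x : P(W)$, define $\delta(x) : \hf(q(x)) = \varphi(x)$ to be $\refl$ if
$P$ is $\Id$ or a constant, and componentwise for sums and products. By
induction on $P$ and \eqref{eq:comp}, the paths $\delta(x)$ are vertical and
they form a transformation $\hf \circ q \Rightarrow \varphi$.

Now we establish the computation rule for the points.

\begin{prob}\label{prob:beta}
To construct vertical paths $c_{\hf}(z) : \hf(c(z)) = c(\hf(z))$ for
$z : A(H)$, such that for all $x : A(W)$ we have
\begin{equation}\label{eq:beta}
\hf(c_q(x)) \cdot c_{\hf}(q(x)) \cdot c(\delta(x)) = c_\varphi(x).
\end{equation}
\end{prob}

\begin{construction}{prob:beta}
By \eqref{eq:comp}, the paths
$\hf(c_q(x))^{-1} \cdot c_\varphi(x) \cdot c(\delta(x))^{-1}$ form a
transformation $\hf \circ c \circ q \Rightarrow c \circ \hf \circ q$.
Lemma~\ref{lem:descent}(2) extends it to a homotopy $c_{\hf}$ that satisfies
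\eqref{eq:beta}. Being vertical is a proposition, so we may check it at
$z \equiv q(x)$. There, $c_{\hf}(z)$ lies over
$c_q(x)^{-1} \cdot c_q(x) \cdot \refl = \refl$.
\end{construction}

Hence $\hf : H \to Y$ is a map. Equation \eqref{eq:beta} extends from the
point constructor to all endpoints.

\begin{lem}\label{lem:triangle}
For all $e : \E(P,Q)$ and $x : P(W)$, we have
\[
\hf(e_q(x)) \cdot e_{\hf}(q(x)) \cdot e(\delta(x))
= \delta(e(x)) \cdot e_\varphi(x).
\]
\end{lem}

\begin{proof}
We use induction on $e$. For $\constr$, this is \eqref{eq:beta}, since
$\delta$ is $\refl$ at $\Id$. For rigid $e$, the claim reduces to
$e(\delta(x)) = \delta(e(x))$, which holds because $\delta$ is defined
componentwise. For a pair, we apply the induction hypothesis in each
component. For $e;e'$, write $y \eqdef e(x)$. We use the naturality of
$e'_{\hf}$ at the path $e_q(x)$, followed by the induction hypotheses for $e$
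and for $e'$:
\begin{align*}
&\hf(e'_q(y)) \cdot \hf\bigl(e'(e_q(x))\bigr) \cdot e'_{\hf}(e(q(x)))
  \cdot e'\bigl(e_{\hf}(q(x))\bigr) \cdot e'\bigl(e(\delta(x))\bigr) \\
&\quad = \hf(e'_q(y)) \cdot e'_{\hf}(q(y)) \cdot
  e'\bigl(\hf(e_q(x)) \cdot e_{\hf}(q(x)) \cdot e(\delta(x))\bigr) \\
&\quad = \hf(e'_q(y)) \cdot e'_{\hf}(q(y)) \cdot e'(\delta(y)) \cdot
  e'(e_\varphi(x)) \\
&\quad = \delta(e'(y)) \cdot e'_\varphi(y) \cdot e'(e_\varphi(x)). \qedhere
\end{align*}
\end{proof}

The computation rule for the paths follows.

\begin{prop}\label{prop:paths}
The map $\hf$ preserves paths.
\end{prop}

\begin{proof}
We must show that
$\hf(p(z)) \cdot r_{\hf}(z) = l_{\hf}(z) \cdot p(\hf(z))$ for $z : S(H)$. This
is a proposition, so we may assume that $z \equiv q(x)$. We compose both sides
with $\hf(l_q(x))$ on the left and with $r(\delta(x))$ on the right. Since $q$
preserves paths, the left-hand side becomes
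\[
\hf(q(p(x))) \cdot \hf(r_q(x)) \cdot r_{\hf}(q(x)) \cdot r(\delta(x))
= \varphi(p(x)) \cdot r_\varphi(x),
\]
where we used \eqref{eq:comp} and Lemma~\ref{lem:triangle}. By the naturality
of $p$ at $\delta(x)$, the right-hand side becomes
\[
\hf(l_q(x)) \cdot l_{\hf}(q(x)) \cdot l(\delta(x)) \cdot p(\varphi(x))
= l_\varphi(x) \cdot p(\varphi(x)),
\]
again by Lemma~\ref{lem:triangle}. The two results are equal, because
$\varphi$ preserves paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construction~\ref{constr:algebra} makes $H$ an algebra. For each displayed
algebra $Y$ over $H$, we constructed $f$ and vertical paths $c_{\hf}$, and
these form a section by Proposition~\ref{prop:paths}.
\end{proof}

\section{Conclusion and Further Work}\label{sec:conclusion}

We constructed each finitary 1-truncated HIT as the quotient of its groupoid
of terms, and we verified the induction principle directly. The type $H$ lives
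in the universe of the signature whenever that universe is closed under the
truncation and the quotients. Finiteness of the arities was needed for
Lemma~\ref{lem:cover} and for the truncation in Definition~\ref{def:approx}.
Truncation was needed to make equations between paths into propositions, so
that they can be checked on terms. We did not reprove the biadjunction of
\cite{VW21}, which has further uses there, such as the first isomorphism
theorem.

Two directions seem worth pursuing. The first is a formalization, which would
allow a comparison with the existing development. The second is a richer
language of signatures. A new former for endpoints that does not change the
polynomials needs an interpretation in terms and in models, but the rest of
the argument depends on it only through the inductions on endpoints.

\end{document}
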